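\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}
\newtheorem*{mainforward}{Theorem~\ref{thm-main}}
\newtheorem*{sumforward}{Theorem~\ref{thm-sum}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ML}{\mathcal{ML}}

\title[Few tunnel number one 3--manifolds fiber]{Few tunnel number one 3--manifolds fiber over the circle: a proof by packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why do so few tunnel number one 3--manifolds fiber over the circle? Dunfield and D.~Thurston showed that, in the measured lamination model, the probability of fibering is $0$. We give a short proof of their theorem, for both one and two boundary components.

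Like them, we detect fibering with Brown's criterion and estimate the size of the sample space with a theorem of Mirzakhani. Everything in between is replaced by a packing argument, which needs no interval exchanges, splitting sequences or computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

A compact 3--manifold \emph{fibers over the circle} if it is the mapping torus of a surface homeomorphism. This paper concerns the manifolds $M_\gamma$ obtained from a genus 2 handlebody $H$ by attaching a 2--handle along an essential simple closed curve $\gamma\subset\partial H$. These are the manifolds of \emph{tunnel number one}. Each has positive first Betti number, and hence an essential map to the circle, yet that map can seldom be made a fibration.

\begin{question}
Is there a simple reason why $M_\gamma$ rarely fibers?
\end{question}

Dunfield and D.~Thurston \cite{DT} made ``rarely'' precise as follows. They normalize $\gamma$ by a few inequalities in its Dehn--Thurston coordinates. This gives a set $\T$ of non-separating curves and a set $\T^s$ of separating ones, exhausted by the finite subsets $\T(r)$ and $\T^s(r)$ of curves with word length less than $r$ in $\pi_1(H)$. Their main result, which we reprove, is:

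\begin{mainforward}
As $r\to\infty$, the fraction of $\gamma\in\T(r)$ for which $M_\gamma$ fibers over the circle tends to $0$. The same holds for $\T^s(r)$.
\end{mainforward}

\noindent
By work of Mirzakhani \cite{Mir}, both $\T(r)$ and $\T^s(r)$ have on the order of $r^6$ elements. The task is therefore to show that only $o(r^6)$ of these give fibered manifolds. We prove somewhat more. Here $|\gamma|$ is the number of times $\gamma$ crosses the pants decomposition that defines the coordinates.

\begin{sumforward}
The sum of $|\gamma|^{-6}$ over all $\gamma\in\T\cup\T^s$ for which $M_\gamma$ fibers is finite.
\end{sumforward}

\noindent
The reason is lack of room. To each such $\gamma$ we attach a set of multicurves of density at least a constant times $|\gamma|^{-6}$, and fibering forces these sets to have bounded overlap.

\subsection{Earlier work}
The proof in \cite{DT} first adapts a criterion of Brown \cite{Brown} to labeled interval exchanges. It then exhibits a ``magic'' splitting sequence which prevents fibering, and shows that almost every lamination passes through this sequence. That last step uses a normality criterion of Kerckhoff \cite{Ker}, a case analysis special to genus 2, and a computer enumeration of exchanges. Gadre \cite{Gadre} later proved normality for non-classical interval exchanges in general, using a distortion estimate found independently by Avila and Resende \cite{AR}. This generalizes the dynamical step but does not remove it. We know of no other proof of Theorem~\ref{thm-main}.

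\subsection{Ingredients of the proof}
We use the theorems of Brown and Mirzakhani for the same purposes as \cite{DT}; the second is not needed for Theorem~\ref{thm-sum}. We also owe to \cite[Sections 5 and 9]{DT} the idea that running repeatedly along a separating curve creates the repeated maxima that Brown's criterion forbids. No result of \cite{DT} is assumed.

The packing argument is modeled on Kraft's inequality for prefix codes \cite{Kraft}. Related counting arguments prove growth tightness for groups; see Arzhantseva, Cashen and Tao \cite{ACT} and Yang \cite{Yang}. Beyond this we need only basic facts about Dehn--Thurston coordinates and train tracks, for which see Penner and Harer \cite{PH}.

\subsection{Outline of contents}
Section~\ref{sec-model} sets up the model. Section~\ref{sec-brown} defines what it means to spiral around a curve and proves two restrictions on spiraling. Section~\ref{sec-idea} explains the strategy on a toy problem. Section~\ref{sec-track} constructs many spiraling multicurves, and Section~\ref{sec-proof} does the count.

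\section{Random tunnel number one 3--manifolds}\label{sec-model}

\subsection{The model}
Orient $\Sigma=\partial H$. A \emph{curve} is an essential simple closed curve in $\Sigma$, and a \emph{multicurve} is a nonempty disjoint union of curves, with parallel copies allowed. Both are taken up to isotopy. Fix a pants decomposition $P=\alpha\cup\beta\cup\delta$ whose curves bound discs in $H$, with $\delta$ separating. A multicurve is determined by its Dehn--Thurston coordinates: the intersection numbers $w_\alpha,w_\beta,w_\delta$ and the integer twists $\theta_\alpha,\theta_\beta,\theta_\delta$. As in \cite[Section 2.3]{DT}, let $\T$ be the set of non-separating curves with
\begin{equation}\label{eq-cone}
0\le\theta_i<w_i\quad\text{for } i=\alpha,\beta,\delta,\qquad\text{and}\qquad w_\delta\le\min(2w_\alpha,2w_\beta).
\end{equation}
Let $\T(r)$ be the subset where $w_\alpha+w_\beta<r$. Define $\T^s$ and $\T^s(r)$ in the same way using separating curves. The following combines Theorems 2.4 and 2.5 of \cite{DT}.

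\begin{theorem}\label{thm-main}
As $r\to\infty$, the fraction of $\gamma\in\T(r)$ for which $M_\gamma$ fibers over the circle tends to $0$. The same holds for $\T^s(r)$.
\end{theorem}

\subsection{Size and length}\label{sub-size}
The \emph{size} of a multicurve $\omega$ is $|\omega|=w_\alpha+w_\beta+w_\delta$. Fix a hyperbolic metric on $\Sigma$, represent curves by geodesics, and write $\ell(\omega)$ for total length. Length is comparable to the largest absolute value of a coordinate, because both extend to continuous, homogeneous, positive functions on the space $\ML(\Sigma)$ of measured laminations, whose projectivization is compact. Thus, with constants depending only on the metric and the coordinates:
\begin{itemize}
\item $|\omega|=O(\ell(\omega))$ for every multicurve $\omega$;
\item $\ell(\gamma)=O(|\gamma|)$ for $\gamma\in\T\cup\T^s$;
\item there are $O(L^6)$ multicurves of length at most $L$.
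\end{itemize}

\subsection{Full curves}\label{sub-full}
Call a curve \emph{full} if, in each of the two pairs of pants, it has an arc joining each two of the three boundary circles. No arc of a full curve returns to the circle it started from, since such an arc would separate the other two circles. In coordinates, full means $0<w_\delta<\min(2w_\alpha,2w_\beta)$. A curve in $\T\cup\T^s$ that is not full lies on one of two hyperplanes, so there are only $O(n^5)$ such curves of size at most $n$.

\section{Spiraling and Brown's criterion}\label{sec-brown}

\subsection{Axes}
Let $X$ be the tree dual to the preimage of $P$ in $\Hyp$. It has one edge, of length $1$, for each geodesic lying over $P$. By a \emph{segment} of $X$ we mean a finite edge path without backtracking. If $\gamma$ is a curve with $|\gamma|>0$, then each lift of $\gamma$ to $\Hyp$ traces out a line in $X$, called an \emph{axis} of $\gamma$. A generator $g\in\pi_1(\Sigma)$ of the stabilizer of the lift translates this axis by $|\gamma|$, and preserves no other line in $X$.

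\begin{definition}
Let $\gamma$ be a full curve, and $\omega$ a multicurve whose components all cross $P$. We say $\omega$ \emph{spirals around} $\gamma$ if every axis of every component of $\omega$ is a union of segments of length at least $8|\gamma|$, each lying on some axis of $\gamma$.
\end{definition}

\begin{lemma}\label{lem-unique}
Suppose $\omega$ spirals around $\gamma$.
\begin{enumerate}
\item Any segment of length $8|\gamma|$ on an axis of $\omega$ contains a segment of length $4|\gamma|$ of an axis of $\gamma$.
\item If $\omega$ also spirals around $\gamma'$, and $|\gamma|\le|\gamma'|\le2|\gamma|$, then $\gamma'=\gamma$.
\end{enumerate}
\end{lemma}

\noindent
Part (2) is a tree version of the periodicity lemma of Fine and Wilf \cite{FW}.

\begin{proof}
The midpoint of the segment in (1) lies in one of the segments provided by the definition, and the latter extends at least $4|\gamma|$ to one side of the midpoint. This proves (1).

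In (2), it follows that an axis of $\gamma$ and an axis of $\gamma'$ share a segment $I$ of length $4|\gamma|\ge|\gamma|+|\gamma'|+2$. Choose the corresponding generators $g$ and $g'$ to translate in the same direction along $I$. Then $gg'$ and $g'g$ agree on the first two edges of $I$. A nontrivial deck transformation preserves only one geodesic in $\Hyp$, so $gg'=g'g$. Hence $g$ and $g'$ preserve the same geodesic, and $\gamma=\gamma'$.
\end{proof}

\subsection{Brown's criterion}
We need just one direction of the criterion.

\begin{theorem}[{Brown \cite[Theorem 4.3]{Brown}}]\label{thm-brown}
Let $R=x_1\cdots x_n$ be a nontrivial cyclically reduced word in $a^{\pm1},b^{\pm1}$. Suppose $\phi\colon\langle a,b\mid R\rangle\to\Z$ is onto and has finitely generated kernel. Then the sequence $\phi(x_1\cdots x_i)$, for $1\le i\le n$, takes its maximum exactly once if $\phi(a)\phi(b)\ne0$, and exactly twice otherwise.
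\end{theorem}

\begin{lemma}\label{lem-scale}
Let $\gamma$ be a full curve such that $M_\gamma$ fibers. Suppose that an axis of $\omega$ shares a segment $I$ of length $4|\gamma|$ with an axis $A$ of $\gamma$. If $\omega$ spirals around a separating curve $\epsilon$, then $|\epsilon|\ge|\gamma|$.
\end{lemma}

\begin{proof}
Let $a,b$ be the basis of $\pi_1(H)$ dual to the discs bounded by $\alpha,\beta$. Label each oriented edge of $X$ by $a^{\pm1}$, $b^{\pm1}$ or $1$, according to whether it crosses $\alpha$, $\beta$ or $\delta$. Orient $A$. One period of $A$ spells a word $R$ with $\pi_1(M_\gamma)=\langle a,b\mid R\rangle$. As $\gamma$ is full, $R$ involves both generators. It is also cyclically reduced: between consecutive letters, either $\gamma$ misses $\delta$ and the letters are equal, or $\gamma$ crosses $\delta$ once and they involve different generators.

The fibration gives an epimorphism $\phi\colon\pi_1(M_\gamma)\to\Z$ whose kernel is the fundamental group of a compact surface. Define a height function $h$ on the vertices of $X$ which changes by $\phi(x)$ along each edge labeled $x$. On $A$, this function is periodic and nonconstant. Call an edge of $A$ a \emph{summit} if $h$ strictly increases along it, ending at the maximum of $h$ on $A$.

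There is exactly one summit in each period. If $\phi(a)\phi(b)\neq0$, this is immediate from Theorem~\ref{thm-brown}. Suppose instead that, say, $\phi(a)=0$. A summit then has a label $x=b^{\pm1}$. The next letter is not $x$, by maximality, and is not $x^{-1}$, so it is $a^{\pm1}$. These two letters account for both of the maxima that Theorem~\ref{thm-brown} allows.

Choose a summit $e$ in $I$ with at least $|\gamma|$ edges of $I$ on each side. Since $\omega$ spirals around $\epsilon$, some deck transformation $g$ representing $\epsilon^{\pm1}$ slides $e$ a distance $|\epsilon|$ along the given axis of $\omega$, keeping its direction. Since $\epsilon$ is null-homologous, $g$ preserves $h$. If $|\epsilon|<|\gamma|$, then $ge$ lies in $I$, and is a second summit less than a period away from $e$. This is impossible.
\end{proof}

\section{The idea of the proof}\label{sec-idea}

\subsection{A toy problem}
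Here is one way to see that few binary words avoid the pattern $11$. To each word $u$ that does, attach the set $S(u)$ of infinite sequences beginning with $u011$. For fair coin tosses it has measure $2^{-|u|-3}$. These sets are disjoint, since we can recover $u$ from any member of $S(u)$ by locating its first $11$. Hence $\sum_u2^{-|u|}\le8$. The terms with $|u|=n$ add up to the fraction of words of length $n$ that avoid $11$, so this fraction tends to $0$.

\subsection{From words to curves}
For us, the forbidden pattern is spiraling around a separating curve. Given $\gamma$ with $M_\gamma$ fibered, we append the pattern in two steps. First we find a separating curve $\epsilon$, of size comparable to $|\gamma|$, that spirals around $\gamma$. Then we let $S(\gamma)$ consist of all multicurves that spiral around $\epsilon$. Lemma~\ref{lem-scale} says that the pattern occurs in a member of $S(\gamma)$ at no scale below $|\gamma|$. That member therefore determines $|\gamma|$ up to a bounded factor, and Lemma~\ref{lem-unique} leaves boundedly many choices for $\gamma$. What remains is to construct $\epsilon$ and to show that $S(\gamma)$ is large. One construction does both.

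\section{The spiraling train track}\label{sec-track}

\subsection{Statement of the lemma}
This section proves:

\begin{lemma}\label{lem-many}
There is a constant $C$ such that the following hold for every full curve $\gamma$.
\begin{enumerate}
\item For each integer $N\ge1$, at least $N^6$ multicurves of length at most $CN\ell(\gamma)$ spiral around $\gamma$.
\item Some full separating curve $\epsilon$ with $|\epsilon|\ge|\gamma|$ and $\ell(\epsilon)\le C\ell(\gamma)$ spirals around $\gamma$.
\end{enumerate}
\end{lemma}

Recall that a train track is \emph{recurrent} if its switch conditions have a positive solution. On such a track, each nonzero solution in nonnegative integers gives a multicurve carried by the track, and different solutions give different multicurves; see \cite{PH}, or Masur and Minsky \cite[Section 3]{MM}. Our track is a variant of the standard tracks of \cite{PH}, with $\gamma$ in place of a pants decomposition.

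\subsection{The track}\label{sub-track}
Since $\gamma$ is full, $\gamma\cup P$ cuts $\Sigma$ into rectangles and four hexagons, with sides alternately on $\gamma$ and on $P$. The rectangles join along their $P$--sides into strips. No strip closes up, as no component of $\Sigma\setminus\gamma$ is an annulus. So the arcs of $P\setminus\gamma$ fall into families of parallel arcs which pair off the twelve $P$--sides of the hexagons. Choose one arc, called a \emph{rung}, from each of these six families. Then $\gamma$ and the rungs cut $\Sigma$ into four hexagons.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \x in {0.5,1.25,2,2.75,3.5} \draw[gray] (\x,-0.3)--(\x,1.5);
\draw[thick] (0,0)--(4,0) node[right]{$\gamma$};
\draw[thick] (0,1.2)--(4,1.2) node[right]{$\gamma$};
\draw[very thick] (2,0)--(2,1.2);
\node[left] at (0.5,0.6) {$P$};
\draw[->] (5.1,0.6)--(5.9,0.6);
\begin{scope}[xshift=6.5cm]
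\draw[thick] (0,0)--(4,0) node[right]{$\gamma$};
\draw[thick] (0,1.2)--(4,1.2) node[right]{$\gamma$};
\draw[very thick,rounded corners=9pt] (1.5,0)--(2,0)--(2,1.2)--(2.5,1.2);
\end{scope}
\end{tikzpicture}
\caption{A family of parallel arcs of $P\setminus\gamma$ contributes one rung to $\sigma$.}\label{fig-rung}
\end{figure}

Bend the ends of the rungs so that a train coming off a rung always turns right onto $\gamma$, as in Figure~\ref{fig-rung}. A train going onto a rung then always turns left. Each $\gamma$--side of a hexagon acquires a cusp at exactly one end, so the result is a train track $\sigma$ whose complementary regions are triangles.

Let $f$ be the Dehn twist about $\gamma$ that turns arcs approaching $\gamma$ to the right. Each component of $P$ is homotopic to a loop alternating between rungs and paths in $\gamma$, with one such path for each crossing with $\gamma$. Applying $f^n$ adds $n$ rightward circuits to each of these paths. So for large $n$, the multicurve $f^n(P)$ is carried by $\sigma$ and uses every branch. In particular, $\sigma$ is recurrent, and it carries the separating curve $f^n(\delta)$.

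\subsection{Proof of the lemma}
The point is that eight more twists make anything carried by $\sigma$ spiral.

\begin{proof}[Proof of Lemma~\ref{lem-many}]
Let $\eta$ be a multicurve carried by $\sigma$, with branch weights summing to $W$. We claim that $f^8(\eta)$ spirals around $\gamma$, has length $O(W\ell(\gamma))$, and has only full components of size at least $|\gamma|$.

We may assume $\eta$ is connected. If it uses no rung, then it is $\gamma$ and the claim is clear. Otherwise it alternates between rungs and \emph{runs} along $\gamma$, possibly of length zero. It turns right into each run and left out of it, so it arrives and departs on opposite sides of $\gamma$. Thus $f^8$ lengthens each run by eight circuits of $\gamma$. There are at most $W$ runs, and each branch of $\sigma$ is a subarc of $\gamma$ or of $P$. Hence
\[
\ell(f^8(\eta))\le W\bigl(9\ell(\gamma)+\ell(P)\bigr)=O(W\ell(\gamma)),
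\]
since the lengths of curves on $\Sigma$ are bounded away from $0$.

Now lift the lengthened path to $\Hyp$. It turns left onto each rung and right off it, so it passes from one side to the other of the lift of $P$ containing that rung. Count this as a single crossing. Between consecutive crossings with lifts of $P$, the path follows a geodesic, namely a lift of $\gamma$. So the path it traces in $X$ never backtracks. This line is invariant under a deck transformation representing $f^8(\eta)$, and is therefore an axis of $f^8(\eta)$. Each run, together with the crossings at its ends, traces a segment of length at least $8|\gamma|$ on an axis of $\gamma$, and these segments cover the line. Thus $f^8(\eta)$ spirals around $\gamma$. Its size is at least $|\gamma|$, since each period contains a run. It is full because consecutive edges of an axis record which boundary circles an arc joins, and a run contains every arc of $\gamma$. This proves the claim.

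The graph $\sigma$ has Euler characteristic $-6$, so it has six more branches than switches. The switch conditions thus define a rational vector space of dimension at least $6$. As this space contains a positive vector, it contains six linearly independent positive integer vectors $v_1,\dots,v_6$. Let $v_0$ be the weight vector of some separating curve carried by $\sigma$. Now $\sigma$ has at most $18$ branches and cuts $\Sigma$ into discs, so as $\gamma$ varies only finitely many pairs $(\Sigma,\sigma)$ occur up to homeomorphism. Choose $v_0,\dots,v_6$ once for each of these, and transport them by homeomorphisms. Their entries are then bounded independently of $\gamma$.

For (1), apply the claim to the $N^6$ distinct multicurves with weights $t_1v_1+\dots+t_6v_6$, where $t_i\in\{1,\dots,N\}$. For (2), apply it to $v_0$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

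We first carry out the packing argument.

\begin{theorem}\label{thm-sum}
The sum of $|\gamma|^{-6}$ over all $\gamma\in\T\cup\T^s$ for which $M_\gamma$ fibers is finite.
\end{theorem}

\begin{proof}
By Section~\ref{sub-full}, the curves that are not full contribute a finite amount. Let $\F$ be the set of remaining curves in the sum. For each $\gamma\in\F$, choose a separating curve $\epsilon_\gamma$ by Lemma~\ref{lem-many}(2), and let $S(\gamma)$ be the set of multicurves that spiral around $\epsilon_\gamma$. By Section~\ref{sub-size}, both $\ell(\epsilon_\gamma)$ and $|\epsilon_\gamma|$ are $O(|\gamma|)$. Applying Lemma~\ref{lem-many}(1) to $\epsilon_\gamma$, we find a constant $K\geq 1$ such that, for all $\gamma\in\F$ and $L>0$,
\[
|\gamma|\le|\epsilon_\gamma|\le K|\gamma|
\qquad\text{and}\qquad
\#\{\omega\in S(\gamma):\ell(\omega)\le L\}\ge\left\lfloor\frac{L}{K|\gamma|}\right\rfloor^6.
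\]

Set $m=1+\log_2K$. By Lemma~\ref{lem-unique}(2), among curves whose sizes are within a factor $K$ of one another, a given multicurve spirals around at most $m$. We claim that any multicurve $\omega$ lies in $S(\gamma)$ for at most $m^2$ curves $\gamma\in\F$.

Suppose $\omega\in S(\gamma)\cap S(\gamma')$. An axis of $\omega$ shares a segment of length $8|\epsilon_\gamma|\ge8|\gamma|$ with an axis of $\epsilon_\gamma$. Since $\epsilon_\gamma$ spirals around $\gamma$, Lemma~\ref{lem-unique}(1) shows that this segment contains a segment of length $4|\gamma|$ of an axis of $\gamma$. As $M_\gamma$ fibers and $\omega$ spirals around $\epsilon_{\gamma'}$, Lemma~\ref{lem-scale} gives
\[
|\epsilon_{\gamma'}|\ge|\gamma|\ge|\epsilon_\gamma|/K.
\]
So the curves $\epsilon_\gamma$ with $\omega\in S(\gamma)$ have sizes within a factor $K$ of one another, and there are at most $m$ of them. Fix one, say $\epsilon$. It spirals around every $\gamma$ with $\epsilon_\gamma=\epsilon$, and these $\gamma$ have sizes between $|\epsilon|/K$ and $|\epsilon|$, so there are at most $m$ of them too. This proves the claim.

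Counting multicurves of length at most $L$ now gives
\[
\sum_{\gamma\in\F}\left\lfloor\frac{L}{K|\gamma|}\right\rfloor^6\le m^2\,\#\{\omega:\ell(\omega)\le L\}=O(L^6).
\]
Restrict the sum to a finite subset of $\F$, divide by $L^6$, and let $L\to\infty$. This bounds the sum of $|\gamma|^{-6}$ over that subset by a constant independent of the subset.
\end{proof}

To turn this into a probability we need a lower bound on the denominator. The following is a weak form of the equidistribution of mapping class group orbits with respect to Thurston measure.

\begin{theorem}[{Mirzakhani \cite[Theorem 6.4]{Mir}}]\label{thm-mir}
Let $U\subset\ML(\Sigma)$ be open and nonempty. There is a $c>0$ such that, for all large $r$, the set $rU$ contains at least $cr^6$ non-separating curves and at least $cr^6$ separating curves.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $U$ be defined by $w_\alpha+w_\beta<1$ and the strict forms of the inequalities \eqref{eq-cone}. Theorem~\ref{thm-mir} shows that $\T(r)$ and $\T^s(r)$ each have at least $cr^6$ elements for large $r$.

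Let $F(r)$ be the number of $\gamma\in\T(r)\cup\T^s(r)$ for which $M_\gamma$ fibers. By \eqref{eq-cone}, each of these has $|\gamma|\le2(w_\alpha+w_\beta)<2r$. Summing over the curves of Theorem~\ref{thm-sum}, we get
\[
\frac{F(r)}{(2r)^6}\le\sum_\gamma\min\bigl\{(2r)^{-6},\,|\gamma|^{-6}\bigr\},
\]
and the right side tends to $0$ by dominated convergence. Hence $F(r)=o(r^6)$, and both fractions tend to $0$.
\end{proof}

The same two estimates apply if the condition $w_\alpha+w_\beta<r$ is replaced by $\gamma\in rV$, where $V$ is any open set meeting the cone \eqref{eq-cone} in a nonempty bounded set. This recovers the more general form of the theorem given in \cite[Section 11]{DT}.

\end{document}
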